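\documentclass[11pt]{article}
\usepackage{amssymb,amsmath,amsthm,mathrsfs}
\usepackage[T1]{fontenc}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\def\<{\langle}
\def\>{\rangle}
\def\d{\,{\rm d}}
\def\e{\epsilon}
\def\E{\mathbb{E}}
\def\P{\mathbb{P}}
\def\R{\mathbb{R}}
\def\cA{\mathcal{A}}
\def\cE{\mathcal{E}}
\def\cI{\mathcal{I}}
\def\cK{\mathcal{K}}
\def\cR{\mathcal{R}}
\def\cY{\mathcal{Y}}
\def\sC{\mathscr{C}}
\def\ddt{\frac{\rm d}{{\rm d}t}}
\DeclareMathOperator{\dist}{dist}

\begin{document}

\title{Large deviation principles for stationary solutions and invariant measures of fully locally monotone SPDEs with nontrivial limiting dynamics}
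\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove the Freidlin--Wentzell large deviation principle (LDP) for arbitrary families of stationary solutions and invariant measures of dissipative SPDEs with fully locally monotone coefficients. The unperturbed equation need not be contracting and may have infinitely many equilibria and periodic orbits. Besides a controllability condition, we require that its recurrent set have zero length for the symmetrized quasi-potential. The rate function is identified by a balance equation and is a limit of Freidlin--Wentzell tree formulas. For multiplicative noise that acts on enough modes, this gives the LDP for gradient reaction--diffusion systems in every dimension, with no hypothesis on their equilibria. It also gives the LDP for the forced 2D Navier--Stokes equations whenever the non-stationary recurrent points, apart from countably many limit sets, have zero three-dimensional Hausdorff measure. The case of one equilibrium contains the LDP of Liu, Tang and Zhang and covers $p$-Laplace equations. Two examples show that neither dynamical hypothesis can be dropped.
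\end{abstract}

\section{Introduction}

A dissipative system driven by weak noise spends most of its time near the attractor of the unperturbed dynamics. Large deviation theory describes which parts of the attractor are preferred and how unlikely all other states are. We study this question for the stationary solutions and invariant measures of
\begin{equation}\label{SPDE}
 {\rm d}X_t=A^\e(X_t)\d t+\sqrt\e\,B(X_t)\d W_t
\end{equation}
in the variational framework. Well-posedness under local and fully local monotonicity is treated in \cite{LR,RSZ}. The LDP on bounded time intervals was obtained in \cite{PSZZ,TV} by the weak convergence method of \cite{BD,BDM}.

Most results on the LDP for invariant measures of SPDEs concern a globally attracting equilibrium; see \cite{Sow,CR,BC}. Our starting point is the paper of Liu, Tang and Zhang \cite{LTZ}, who prove the LDP for stationary solutions of \eqref{SPDE} on a space of two-sided paths. They assume quadratic coercivity, a local monotonicity bound involving only one of the two arguments, a boundedness condition on the noise, and enough dissipation to make trajectories contract exponentially. They name these conditions, and the resulting uniqueness of the deterministic stationary solution, as limitations of their method. Wang and Yang \cite{WY} use contraction to treat reaction--diffusion equations on $\R^n$. Bai, Feng and Zhao \cite{BFZ} remove contraction and allow linearly growing and rough noise, but they still require a single globally attracting equilibrium.

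Less is known when the limiting dynamics is nontrivial. In finite dimensions, Freidlin and Wentzell \cite[Chapter 6]{FW} assume that all limit sets lie in finitely many classes and express the rate function through spanning trees; see \cite{GH} for a recent application to weak KAM theory. Puhalskii \cite{Puh} characterizes the rate function by balance equations. He assumes a locally finite set of equilibria, and that nearby states can be joined exactly, in both directions, at small cost. The latter fails for parabolic equations. For SPDEs, Martirosyan \cite{M1} proved the LDP for a damped wave equation with additive noise and finitely many equilibria. For the 2D Navier--Stokes equations, \cite{M2} and Liu, Lu, Shi and Wang \cite{LLSW} give an upper bound for a general attractor, and a matching lower bound when the attractor is a point.

In this paper we prove both bounds, in path space, without assuming that the limit sets fall into finitely many, or even countably many, classes. We also allow fully local monotonicity, arbitrary coercivity exponents, noise that grows linearly or depends on the gradient, and non-unique invariant measures. To our knowledge the main theorem is new even for nondegenerate diffusions in the plane.

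\subsection{Setting and concepts}

Let $H$ and $U$ be separable Hilbert spaces; both norms are written $|\cdot|$. Let $V_1,\dots,V_m$ be separable reflexive Banach spaces continuously embedded in $H$, such that $V=\bigcap_iV_i$ is dense in $H$ and in each $V_i$. The usual Gelfand triple is the case $m=1$. Fix $p_i\in(1,\infty)$, with conjugate exponents $p_i'$, and constants $c_0,C_0,\e_0>0$ and $\beta,\gamma\ge0$. Put
\[
 N(u)=\sum_i\|u\|_{V_i}^{p_i},\qquad \rho(u)=C_0(1+N(u))(1+|u|^\beta).
\]
Let $A^\e=\sum_iA_i^\e$, where $A^\e_i:V\to V_i^*$ is measurable, and write $A=A^0$, $A_i=A_i^0$. Let $B:V\to L_2(U;H)$ be measurable, let $\|\cdot\|_2$ be the Hilbert--Schmidt norm, and let $W$ be a cylindrical Wiener process on $U$. The skeleton equation is
\begin{equation}\label{skel}
 \Phi'=A(\Phi)+B(\Phi)v,\qquad v\in L^2_{\rm loc}(\R;U).
\end{equation}
Its solution with $\Phi(0)=x$ is denoted by $\Phi^{x,v}$, and $\varphi_t(x)=\Phi^{x,0}(t)$. We assume the following for all $u,u'\in V$ and $\e\in[0,\e_0]$.
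\begin{itemize}
\item[{[H1]}] (Fully local monotonicity)
\[
 2\<A^\e(u)-A^\e(u'),u-u'\>+\e_0\|B(u)-B(u')\|_2^2\le-\gamma N(u-u')+(\rho(u)+\rho(u'))|u-u'|^2 .
\]
\item[{[H2]}] (Coercivity) $2\<A^\e(u),u\>\le C_0-c_0N(u)$.
\item[{[H3]}] (Growth) There are numbers $\kappa_\e$, tending to $0$ with $\e$, such that
\[
 \sum_i\|A_i(u)\|_{V_i^*}^{p_i'}\le\rho(u),\quad
 \sum_i\|A_i^\e(u)-A_i(u)\|_{V_i^*}^{p_i'}\le\kappa_\e\rho(u),\quad
 \|B(u)\|_2^2\le C_0(1+N(u)).
\]
\item[{[H4]}] (Solvability) For every initial value in $H$, equation \eqref{SPDE} has a probabilistically strong solution on $[0,\infty)$, and \eqref{skel} has a solution on $[0,\infty)$ for every $v$.
\item[{[H5]}] (Asymptotic compactness) If $T_n\to\infty$ and $|x_n|+\|v_n\|_{L^2(0,T_n;U)}$ is bounded, then $\Phi^{x_n,v_n}(T_n)$ has a convergent subsequence in $H$.
\end{itemize}
No relation between the constants is required. Condition [H5] is automatic when $V\subset H$ is compact (Lemma \ref{lem:comp}). As in \cite{LTZ}, solvability is taken from the existence theory; references are given with the examples.

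Let $\sC=C(\R;H)$ if $\gamma=0$, and $\sC=C(\R;H)\cap\bigcap_iL^{p_i}_{\rm loc}(\R;V_i)$ if $\gamma>0$. With convergence on bounded intervals this is a Polish space, and we fix a metric $d$ for it. The corresponding Banach space of paths on $[0,T]$ is $\sC_T$. Put $\theta_t\Phi=\Phi(t+\cdot)$ and $\theta=\theta_1$.

A \emph{stationary solution} $\cY^\e$ is a solution of \eqref{SPDE} on $\R$, on some stochastic basis, whose law is invariant under all $\theta_t$. The law $\nu^\e$ of $\cY^\e(0)$ is an invariant probability measure, and every invariant probability measure arises in this way. The pathwise stationary solutions of \cite{LTZ} are a special case. Throughout, $\{\cY^\e\}$ is an \emph{arbitrary} family of stationary solutions, defined for small $\e>0$. Such families exist when $V\subset H$ is compact (Remark \ref{rem:exist}). All LDPs have speed $1/\e$.

For $\Phi\in\sC$ and $-\infty\le s<t\le\infty$, define the action
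\[
 S_{s,t}(\Phi)=\inf\Big\{\frac12\int_s^t|v|^2\d r:\ \Phi\text{ solves \eqref{skel} on }(s,t)\Big\},\qquad S=S_{-\infty,\infty}.
\]
Let $\cK$ be the set of $\Phi\in\sC$ that are bounded in $H$ and satisfy $S(\Phi)<\infty$. The set $\cA=\{\Phi(0):\Phi\in\cK,\ S(\Phi)=0\}$ is the global attractor of $\varphi$. For $\Phi\in\cK$, let $\alpha(\Phi)$ and $\omega(\Phi)$ be the sets of limit points of $\Phi(t)$ as $t\to-\infty$ and $t\to+\infty$. We call them \emph{limit sets}. The \emph{recurrent set} $\cR$ is the closure of the union of all limit sets. It is a compact subset of $\cA$ and contains the set of equilibria $\cE=\{z\in V:A(z)=0\}$.

As in \cite{M1}, the quasi-potential is defined by approximate steering:
\[
 Q(x,y)=\lim_{\delta\downarrow0}\inf\Big\{\frac12\int_0^T|v|^2\d t:\ T\ge0,\ |\Phi^{x,v}(T)-y|<\delta\Big\}.
\]
Put $d_Q(x,y)=Q(x,y)+Q(y,x)$. A subset of $\cR$ is \emph{$Q$-null} if it has countable covers with arbitrarily small sum of $d_Q$-diameters. Our two conditions on the dynamics are the following.
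\begin{itemize}
\item[{[Q1]}] $Q(z,\Phi(0))\le S_{-\infty,0}(\Phi)$ for all $\Phi\in\cK$ and $z\in\alpha(\Phi)$.
\item[{[Q2]}] $Q$ is finite and continuous on $\cR\times\cR$, and $\cR$ is $Q$-null.
\end{itemize}

\subsection{Main results}

The first result needs no assumption on the dynamics. A \emph{$\delta$-chain} in $L\subset\sC$ is a sequence $\Psi_0,\dots,\Psi_j\in L$, $j\ge0$, with $d(\theta\Psi_i,\Psi_{i+1})<\delta$ for all $i<j$.

\begin{theorem}\label{thm:sub}
Assume {\rm[H1--H5]}. Every sequence $\e_n\to0$ has a subsequence along which $\nu^\e$ and $\cY^\e$ satisfy LDPs on $H$ and $\sC$, with good rate functions $I$ and $\cI$. They satisfy
\begin{gather}
 I(y)\le I(x)+Q(x,y),\qquad x,y\in H,\label{dom}\\
 \cI(\Phi)=\lim_{t\to-\infty}I(\Phi(t))+S(\Phi)\ \text{ for }\Phi\in\cK,\qquad \cI=\infty\text{ outside }\cK.\label{pathrate}
\end{gather}
For all $r\ge0$, $\delta>0$ and $\Psi\in\{\cI\le r\}$, there is a $\delta$-chain in $\{\cI\le r\}$ from $\theta\Psi$ to $\Psi$.
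\end{theorem}

\begin{definition}
A function $w:\cR\to[0,\infty)$ is \emph{balanced} if $\min w=0$, if $w(y)\le w(x)+Q(x,y)$ on $\cR\times\cR$, and if
\begin{equation}\label{bal}
 \min_{x\in\cR_-,\,y\in\cR_+}\{w(x)+Q(x,y)\}=\min_{x\in\cR_+,\,y\in\cR_-}\{w(x)+Q(x,y)\}
\end{equation}
for every partition of $\cR$ into two nonempty compact sets $\cR_-$ and $\cR_+$.
\end{definition}

For a finite set $F\subset\cR$ and $z\in F$, a \emph{$z$-tree} is a directed graph on $F$ without cycles, with one arrow leaving each point of $F\setminus\{z\}$ and none leaving $z$. Let $W_F(z)$ be the minimum over $z$-trees of the sum of $Q(x,y)$ over the arrows $x\to y$. Put
\[
 w_F(y)=\min_{z\in F}\{W_F(z)+Q(z,y)\}-\min_FW_F,\qquad y\in\cR.
\]

\begin{theorem}[Main theorem]\label{thm:main}
Assume {\rm[H1--H5]}, {\rm[Q1]} and {\rm[Q2]}. There is exactly one balanced function $w$, and $w_F\to w$ uniformly as $F\to\cR$ in the Hausdorff distance. Every family of stationary solutions satisfies the LDP on $\sC$ with the good rate function
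\[
 \cI(\Phi)=w(z)+S(\Phi)\ \text{ for }\Phi\in\cK\text{ and any }z\in\alpha(\Phi),\qquad\cI=\infty\text{ outside }\cK.
\]
Every family of invariant measures satisfies the LDP on $H$ with the good rate function
\[
 I(y)=\min_{z\in\cR}\{w(z)+Q(z,y)\}.
\]
\end{theorem}

If $\cR$ is finite, then $w=w_\cR$ is the classical formula of \cite{FW}. The next two theorems verify [Q1] and [Q2]. The first allows arbitrarily degenerate noise, and contains the LDPs for stationary solutions and invariant measures of \cite{LTZ}; see Section \ref{sec:LTZ}.

\begin{theorem}\label{thm:one}
Assume {\rm[H1--H5]} and $\cA=\{z\}$. Then {\rm[Q2]} holds. Condition {\rm[Q1]} holds if there are $T,\delta>0$ such that
\begin{equation}\label{nonexp}
 |\Phi^{x,v}(T)-\Phi^{y,v}(T)|\le|x-y|\quad\text{whenever }|x-z|,\ |y-z|,\ \|v\|_{L^2(0,T;U)}\le\delta .
\end{equation}
The rate functions are then $\cI=S$ on $\cK$ and $I=Q(z,\cdot)$.
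\end{theorem}

Fix an orthonormal basis $(e_k)$ of $H$, and let $P_n$ be the orthogonal projection onto the span of $e_1,\dots,e_n$. We use two structural conditions.
\begin{itemize}
\item[{[E$_n$]}] There is a continuous map $G:H\to L(H;U)$, bounded on bounded sets, such that $B(u)G(u)=P_n$ for all $u\in V$.
\item[{[F]}] There are continuously embedded separable Banach spaces $\mathsf X\subset V$ and $\mathsf Y\subset H$ such that $\cE\subset\mathsf X$, the map $A:\mathsf X\to\mathsf Y$ is $C^\infty$, and $DA(z)$ is Fredholm for every $z\in\cE$.
\end{itemize}

\begin{theorem}\label{thm:ell}
Assume {\rm[H1--H5]} with $\gamma>0$, $p_1=2$ and $V_1\subset H$ compact. There is $n_*$, depending only on the spaces, the basis, $A$ and the constants in {\rm[H1--H3]}, such that the following holds if {\rm[E$_n$]} is satisfied for some $n\ge n_*$.
\begin{itemize}
\item[\rm(i)] Condition {\rm[Q1]} holds, and $Q$ is continuous on $\cR\times\cR$, with $Q(x,y)\le C|x-y|^2$ there.
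\item[\rm(ii)] Suppose that {\rm[F]} holds and that $\cR$ is covered by $\cE$, countably many limit sets, and a set of zero three-dimensional Hausdorff measure in $H$. Then {\rm[Q2]} holds, and Theorem \ref{thm:main} applies.
\end{itemize}
\end{theorem}

Part (ii) puts no restriction on the number, dimension or degeneracy of the equilibria. The limit sets may be periodic orbits, quasi-periodic tori or transitive chaotic sets of any dimension. The covering condition always holds if $\cA$ has Hausdorff dimension less than three.

\subsection{Key arguments and technical remarks}

\begin{itemize}
\item \textbf{Limit rate functions.} A power of $1+|u|^2$ of order $1/\e$ controls every invariant measure outside large balls. We combine this with a uniform Laplace principle, as in \cite{Sal}, and with an endpoint estimate for long paths of bounded action. For one equilibrium, the endpoint estimate and its use with bounds outside balls are in \cite{BFZ}, where a version of [Q1] is also assumed.
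\item \textbf{Identification.} The plan of extracting subsequential rate functions and identifying them by \eqref{bal} is Puhalskii's \cite{Puh}. We derive \eqref{bal} differently. Stationarity makes each level set of $\cI$ chain recurrent in the sense of Conley \cite{Con}, and a compactness argument turns returning chains into a returning trajectory. This needs neither exact controllability nor isolated limit sets. Uniqueness follows by cutting $\cR$ at a value missed by the difference of two balanced functions.
\item \textbf{Size of $\cR$.} We estimate $Q$ by feedback on finitely many modes, an idea that goes back to \cite{FP} and is used in \cite{M1,M2,LLSW}. Condition [Q2] is modelled on the work of Fathi, Figalli and Rifford \cite{FFR} on the Mather quotient of a Lagrangian on a finite-dimensional manifold. The quadratic bound, the Sard argument at equilibria and the use of transversal sections adapt their ideas.
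\item \textbf{Limitations.} The noise is Hilbert--Schmidt, so the space-time white noise of \cite{BFZ} is not covered, and [H2] excludes the wave equation of \cite{M1}. We do not assert uniqueness of stationary solutions. For the Navier--Stokes equations with an arbitrary force, Theorem \ref{thm:sub} is unconditional, but the full LDP needs the covering condition in Theorem \ref{thm:ell}(ii).
\end{itemize}

\subsection{Organization}

Section \ref{sec:pre} contains the a priori estimates, and Section \ref{sec:skel} studies the skeleton equation. Theorem \ref{thm:sub} is proved in Section \ref{sec:sub}, Theorem \ref{thm:main} in Section \ref{sec:main}, and Theorems \ref{thm:one} and \ref{thm:ell} in Section \ref{sec:Q}. Section \ref{sec:ex} gives applications and counterexamples. The quoted results (T1)--(T6) are stated in Appendix \ref{sec:tools}.

\section{Preliminaries}\label{sec:pre}

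Conditions [H1--H5] are in force in Sections \ref{sec:pre}--\ref{sec:Q}, and $\e\le\min\{\e_0,c_0/(8C_0)\}$. We write $\|v\|$ for the $L^2$ norm in time over the interval under consideration.

\subsection{Definition of solutions}

A solution of \eqref{SPDE} is a continuous adapted $H$-valued process $X$ such that, almost surely, $X_t\in V$ for almost every $t$, $N(X)$ is locally integrable, and the integrated equation holds in $V^*$. Solutions of \eqref{skel} are defined in the same way. By [H3], the It\^o formula (T1) applies to solutions and to their differences.

If $X,X'$ are solutions with deterministic initial values, then [H1] shows that
\begin{equation}\label{super}
 \exp\Big\{-\int_0^t(\rho(X_s)+\rho(X'_s))\d s\Big\}|X_t-X'_t|^2
\end{equation}
is a nonnegative supermartingale. Thus pathwise uniqueness holds. By the Yamada--Watanabe theorem \cite{Kur,LR}, the solutions $X^{\e,x}$ starting from $x\in H$ form a Markov family. The law of $\cY^\e|_{[0,T]}$ is the mixture of their laws with respect to $\nu^\e({\rm d}x)$.

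We shall often use the following consequence of [H1] and Young's inequality. For $u,u'\in V$, $\xi=u-u'$ and $a\in U$,
\begin{equation}\label{diff}
 2\<A(u)-A(u')+(B(u)-B(u'))a,\xi\>\le-\gamma N(\xi)+\big(\rho(u)+\rho(u')+\e_0^{-1}|a|^2\big)|\xi|^2.
\end{equation}
In particular, $\Phi^{x,v}$ is unique.

\subsection{Energy and exponential estimates}

Put $C_1=C_0+c_0/2$ and $C_2=2C_0/c_0$. Choose $R_0$ such that $\frac{c_0}2N(u)\ge C_1+1$ whenever $|u|\ge R_0$, and put $R_M=e^{C_2M}R_0$. By [H3],
\begin{equation}\label{young}
 2|\<B(u)a,u\>|\le\frac{c_0}2(1+N(u))+C_2|a|^2|u|^2 .
\end{equation}

\begin{lemma}\label{lem:energy}
If $\frac12\|v\|^2\le M$, then $\Phi=\Phi^{x,v}$ satisfies
\begin{gather}
 \ddt|\Phi|^2+\frac{c_0}2N(\Phi)\le C_1+C_2|v|^2|\Phi|^2,\label{en1}\\
 |\Phi(t)|^2\le\max\{R_M^2,\ e^{2C_2M}|x|^2-t\}.\label{en2}
\end{gather}
\end{lemma}

\begin{proof}
The first bound follows from [H2] and \eqref{young}. If $|\Phi|\ge R_0$ on $[s,t]$, it gives $\ddt|\Phi|^2\le-1+C_2|v|^2|\Phi|^2$ there, and hence $|\Phi(t)|^2\le e^{2C_2M}|\Phi(s)|^2-(t-s)$. When $|\Phi(t)|>R_0$, take for $s$ the last time before $t$ at which $|\Phi|=R_0$, or $s=0$ if there is none.
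\end{proof}

Let $\mathcal P_M$ be the set of predictable controls on $[0,T]$ with $\frac12\|v\|^2\le M$ almost surely. For $v\in\mathcal P_M$, substitute $W+\e^{-1/2}\int_0^\cdot v\d s$ for $W$ in the strong solution $X^{\e,x}$. By Girsanov's theorem, the resulting process $X^{\e,x,v}$ solves \eqref{SPDE} with the additional drift $B(X)v$.

\begin{lemma}\label{lem:apriori}
For fixed $T,R,M$, the variables $\sup_{t\le T}|X_t^{\e,x,v}|^2+\int_0^TN(X_t^{\e,x,v})\d t$ are bounded in probability, uniformly in $\e$, $|x|\le R$ and $v\in\mathcal P_M$.
\end{lemma}

\begin{proof}
Write $X=X^{\e,x,v}$ and $a_t=\exp(-C_2\int_0^t|v|^2\d s)\in[e^{-2C_2M},1]$. It\^o's formula, [H2], [H3] and \eqref{young} give
\begin{equation}\label{en3}
 a_t|X_t|^2+\frac{c_0}4\int_0^ta_sN(X_s)\d s\le|x|^2+\Big(C_1+\frac{c_0}4\Big)T+\mathcal M_t,\qquad t\le T,
\end{equation}
where $\mathcal M$ is a local martingale starting at $0$. The right side is nonnegative and is therefore a supermartingale. The maximal inequality completes the proof.
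\end{proof}

\begin{remark}\label{rem:exist}
Lemma \ref{lem:apriori} and \eqref{super} give the Feller property. Taking $v=0$ in \eqref{en3} bounds $T^{-1}\int_0^T\E N(X_t)\d t$ for $T\ge1$. If $V\subset H$ is compact, invariant measures therefore exist by the Krylov--Bogoliubov theorem.
\end{remark}

\begin{proposition}\label{prop:tail}
Let $k=c_0/(4C_0\e)$. Every invariant probability measure satisfies
\[
 \nu^\e(|u|\ge R)\le C_1\Big(\frac{1+R_0^2}{1+R^2}\Big)^{k-1},\qquad R\ge R_0.
\]
Consequently $\limsup_{\e\to0}\e\log\nu^\e(|u|\ge R)\to-\infty$ as $R\to\infty$.
\end{proposition}

\begin{proof}
Let $X=X^{\e,x}$. The drift of $(1+|X|^2)^k$ is
\[
 k(1+|X|^2)^{k-1}\Big[2\<A^\e(X),X\>+\e\|B(X)\|_2^2+2\e(k-1)\frac{|B(X)^*X|^2}{1+|X|^2}\Big].
\]
The bracket is at most $C_0-c_0N(X)+2\e kC_0(1+N(X))=C_1-\frac{c_0}2N(X)$. So the drift is at most $kC_1(1+R_0^2)^{k-1}-k(1+R^2)^{k-1}\mathbf 1_{\{|X|\ge R\}}$. Localizing and taking expectations, we get
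\[
 \frac1T\int_0^T\P(|X_t^{\e,x}|\ge R)\d t\le\min\Big\{1,\ \frac{(1+|x|^2)^k}{T}+C_1\Big(\frac{1+R_0^2}{1+R^2}\Big)^{k-1}\Big\}.
\]
Integrate with respect to $\nu^\e({\rm d}x)$ and let $T\to\infty$, using dominated convergence.
\end{proof}

\section{The skeleton equation}\label{sec:skel}

\begin{lemma}\label{lem:cont}
If $x_n\to x$ in $H$ and $v_n\to v$ weakly in $L^2(0,T;U)$, then $\Phi^{x_n,v_n}\to\Phi^{x,v}$ in $\sC_T$. This does not use {\rm[H5]}.
\end{lemma}

\begin{proof}
Put $\Phi_n=\Phi^{x_n,v_n}$, $\Phi=\Phi^{x,v}$ and $\xi_n=\Phi_n-\Phi$. By Lemma \ref{lem:energy}, the functions $g_n=\rho(\Phi_n)+\rho(\Phi)+\e_0^{-1}|v_n|^2$ are bounded in $L^1(0,T)$. By \eqref{diff},
\[
 |\xi_n(t)|^2+\gamma\int_0^tN(\xi_n)\d s\le|x_n-x|^2+\int_0^tg_n|\xi_n|^2\d s+2r_n(t),
\]
where $r_n(t)=\int_0^t\<v_n-v,B(\Phi)^*\xi_n\>\d s$. By Gronwall's lemma, it suffices to show that every subsequence has a further subsequence along which $r_n\to0$ uniformly.

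For $e\in V$, the functions $\<\xi_n,e\>$ are bounded in total variation, by the equation and [H3]. The $\xi_n$ are bounded in $C([0,T];H)$. Helly's theorem and a diagonal argument thus give a subsequence along which $\xi_n(t)$ converges weakly in $H$, for every $t$, to some $\xi(t)$. The operators $B(\Phi(t))^*$ are compact, and $\|B(\Phi)\|_2\in L^2(0,T)$. By dominated convergence, $B(\Phi)^*\xi_n\to B(\Phi)^*\xi$ strongly in $L^2(0,T;U)$. Finally, the functions $t\mapsto\int_0^t\<v_n-v,B(\Phi)^*\xi\>\d s$ are equicontinuous and tend to $0$ pointwise, hence uniformly.
\end{proof}

By Lemma \ref{lem:cont} and weak compactness, $S_{s,t}$ is lower semicontinuous and its infimum is attained when finite. It is also additive over adjacent intervals. The function $Q(x,\cdot)$ is lower semicontinuous by definition, and $Q(x,x)=0$. Moreover
\[
 Q(x,z)\le Q(x,y)+Q(y,z),
\]
because a control that steers $y$ into an open ball does the same for all points near $y$.

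Put $\cK_M=\{\Phi\in\cK:S(\Phi)\le M\}$ and $K_M=\{\Phi(0):\Phi\in\cK_M\}$, so that $K_0=\cA$.

\begin{lemma}\label{lem:comp}
\begin{itemize}
\item[\rm(i)] If $V\subset H$ is compact, then {\rm[H5]} follows from {\rm[H1--H4]}.
\item[\rm(ii)] The set $\cK_M$ is nonempty, compact and shift invariant, and its elements are bounded by $R_M$. As $T\to\infty$, $\dist(\Phi^{x,v}(T),K_M)\to0$ uniformly over $|x|\le R$ and $\frac12\|v\|^2\le M$.
\item[\rm(iii)] Every limit set is a nonempty compact connected subset of $\cA$ and is mapped into itself by $\varphi_t$. Hence $\cR$ is compact and $\varphi_t(\cR)\subset\cR$.
\end{itemize}
\end{lemma}

\begin{proof}
(i) Let $\Phi_n=\Phi^{x_n,v_n}$ be as in [H5]. By Lemma \ref{lem:energy}, $\int_0^1N(\Phi_n(T_n-s))\d s$ is bounded. Fatou's lemma gives $s\in(0,1)$ and a subsequence along which $\Phi_n(T_n-s)$ is bounded in $V$. Along a further subsequence these points converge in $H$ and the shifted controls converge weakly. Apply Lemma \ref{lem:cont}.

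(ii) The bound by $R_M$ follows from \eqref{en2} by moving the initial time to $-\infty$. Let $\Phi_n$ solve \eqref{skel} on $[-T_n,\infty)$, where $T_n\to\infty$, $|\Phi_n(-T_n)|\le R$ and $\frac12\|v_n\|^2\le M$. By [H5] and a diagonal argument, we may assume that $\Phi_n(-k)$ converges for every integer $k\ge0$, and that $v_n$, extended by zero, converges weakly in $L^2(\R;U)$. By Lemma \ref{lem:cont} and \eqref{en2}, $\Phi_n$ converges on bounded intervals to an element of $\cK_M$. This gives all the assertions.

(iii) The shifts of $\Phi\in\cK_M$ lie in the compact set $\cK_M$. So $\Phi$ is a continuous curve with precompact range, and its limit sets are nonempty, compact and connected. Every point of $\alpha(\Phi)$ is $\Psi(0)$ for a limit point $\Psi$ of $\theta_t\Phi$ as $t\to-\infty$. Such a path takes values in $\alpha(\Phi)$, and it has zero action by lower semicontinuity. The same argument applies to $\omega(\Phi)$.
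\end{proof}

\section{Uniform Laplace principle and limit rate functions}\label{sec:sub}

\begin{proposition}\label{prop:lap}
Let $h:\sC_T\to\R$ be bounded and Lipschitz. Uniformly for $x$ in bounded subsets of $H$,
\[
 J^\e_h(x):=-\e\log\E e^{-h(X^{\e,x})/\e}\longrightarrow J_h(x):=\inf_v\Big\{\frac12\|v\|^2+h(\Phi^{x,v})\Big\}.
\]
The function $J_h$ is bounded and continuous.
\end{proposition}

\begin{proof}
Let $|x|\le R$ and $v\in\mathcal P_M$. Put $X=X^{\e,x,v}$, $\Phi=\Phi^{x,v}$ and $\xi=X-\Phi$. The process $\Phi$ is adapted, by Lemma \ref{lem:cont}. It\^o's formula and \eqref{diff} give
\[
 |\xi_t|^2+\gamma\int_0^tN(\xi)\d s\le\int_0^t\big(\rho(X)+\rho(\Phi)+\e_0^{-1}|v|^2\big)|\xi|^2\d s+r_t,
\]
where
\[
 r_t=\int_0^t\big(2\<A^\e(X)-A(X),\xi\>+\e\|B(X)\|_2^2\big)\d s+2\sqrt\e\int_0^t\<\xi,B(X)\d W\>.
\]
The first integral in $r_t$ is bounded in absolute value by
\[
 2\sum_i\Big(\kappa_\e\int_0^T\rho(X)\d s\Big)^{1/p_i'}\|\xi\|_{L^{p_i}(0,T;V_i)}+\e\int_0^T\rho(X)\d s.
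\]
The martingale part has quadratic variation at most $4\e\sup_t|\xi_t|^2\int_0^T\rho(X)\d s$. By Lemmas \ref{lem:energy} and \ref{lem:apriori}, $\sup_t|r_t|\to0$ in probability, uniformly in $x$ and $v$. The same lemmas and the pathwise Gronwall inequality show that $\|\xi\|_{\sC_T}\to0$ in the same sense.

By (T2), $J_h^\e(x)$ is the infimum of $\E[\frac12\|v\|^2+h(X^{\e,x,v})]$ over predictable controls. Only controls with $\E\frac12\|v\|^2\le2\|h\|_\infty$ matter. Stopping such a control when $\frac12\int_0^t|v|^2\d s$ reaches $M$ raises the expectation by at most $4\|h\|_\infty^2/M$. For $v\in\mathcal P_M$ we may replace $X^{\e,x,v}$ by $\Phi^{x,v}$, with an error that tends to zero uniformly. The resulting infimum equals $J_h(x)$ when $M\ge2\|h\|_\infty$. Let $\e\to0$ and then $M\to\infty$.

The infimum defining $J_h$ can be restricted to a weakly compact ball, so its continuity follows from Lemma \ref{lem:cont}.
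\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:sub}]
\textbf{Step 1. Invariant measures.} Fix $M,\delta>0$. By Proposition \ref{prop:tail}, choose $R$ with $\limsup\e\log\nu^\e(|u|\ge R)\le-M$. By Lemma \ref{lem:comp}(ii), choose $T$ such that $\dist(\Phi^{x,v}(T),K_M)\le\delta$ whenever $|x|\le R$ and $\frac12\|v\|^2\le M$. Let
\[
 h(\Phi)=M\min\big\{1,\ (2-\delta^{-1}\dist(\Phi(T),K_M))^+\big\}.
\]
Then $J_h(x)\ge M$ for $|x|\le R$. By invariance,
\[
 \nu^\e(\dist(\cdot,K_M)\ge2\delta)\le\nu^\e(|u|\ge R)+\sup_{|x|\le R}e^{-J^\e_h(x)/\e}.
\]
So $\limsup\e\log\nu^\e(\dist(\cdot,K_M)\ge2\delta)\le-M$. By (T3), $\nu^\e$ satisfies an LDP with a good rate function $I$ along a subsequence. We work along this subsequence from now on.

\textbf{Step 2. Paths.} For bounded Lipschitz $h$ on $\sC_T$ we have $\E e^{-h(\cY^\e)/\e}=\int e^{-J^\e_h/\e}\d\nu^\e$ and $|J^\e_h|\le\|h\|_\infty$. Propositions \ref{prop:tail} and \ref{prop:lap} and Varadhan's lemma give
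\[
 -\e\log\E e^{-h(\cY^\e)/\e}\to\inf_x\{I(x)+J_h(x)\}=\inf_\Phi\{I(\Phi(0))+S_{0,T}(\Phi)+h(\Phi)\}.
\]
The function $I(\Phi(0))+S_{0,T}(\Phi)$ has compact level sets, by Lemma \ref{lem:cont}. By (T4), it is the rate function of $\cY^\e|_{[0,T]}$. Since $\cY^\e(T)$ has law $\nu^\e$, the contraction principle yields
\begin{equation}\label{dom2}
 I(\Phi(T))\le I(\Phi(0))+S_{0,T}(\Phi).
\end{equation}
Together with the lower semicontinuity of $I$, this proves \eqref{dom}.

By stationarity and the Dawson--G\"artner theorem, $\cY^\e$ satisfies the LDP on $\sC$ with the good rate function
\[
 \cI(\Phi)=\sup_{T>0}\{I(\Phi(-T))+S_{-T,T}(\Phi)\}.
\]
By stationarity and the contraction principle, $\cI$ is shift invariant and
\begin{equation}\label{contr}
 I(y)=\min\{\cI(\Phi):\Phi(0)=y\}\qquad\text{whenever either side is finite.}
\end{equation}
If $\cI(\Phi)<\infty$, then $\Phi$ stays in a level set of $I$ and has finite action, so $\Phi\in\cK$. By \eqref{dom2}, $I(\Phi(-T))+S_{-T,0}(\Phi)$ is nondecreasing in $T$. This gives \eqref{pathrate}.

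\textbf{Step 3. Chain recurrence.} Let $L=\{\cI\le r\}$ and $\Psi\in L$. Let $L'$ be the set of endpoints of $\delta$-chains in $L$ that start at $\theta\Psi$; in particular $\theta\Psi\in L'$. Put
\[
 O=\{\Xi\in\sC:d(\Xi,\theta L')<\delta/2\}.
\]
Then $\overline O\cap L\subset L'$ and $\theta L'\subset O$. So the closed set $F=\{\Xi\in\overline O:\theta\Xi\notin O\}$ does not meet $L$. As $\cI$ is good, $\inf_F\cI>r$.

Suppose that $\Psi\notin L'$. Then $\Psi$ belongs to the open set $O'=\{\Xi\notin\overline O:\theta^2\Xi\in O\}$. By stationarity,
\[
 \P(\cY^\e\in O')\le2\,\P(\cY^\e\notin O,\ \theta\cY^\e\in O)=2\,\P(\cY^\e\in O,\ \theta\cY^\e\notin O)\le2\,\P(\cY^\e\in F).
\]
The lower bound for $O'$ and the upper bound for $F$ give $\inf_F\cI\le\cI(\Psi)\le r$, a contradiction.
\end{proof}

\section{LDP for stationary solutions and invariant measures}\label{sec:main}

In this section [Q1] and [Q2] hold, and $I,\cI$ are rate functions given by Theorem \ref{thm:sub}.

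\begin{lemma}\label{lem:rep}
Let $\Phi\in\cK$ and $z\in\alpha(\Phi)$. Then $\cI(\Phi)=I(z)+S(\Phi)$, and
\begin{equation}\label{cost}
 I(z)+Q(z,y)\le\cI(\Phi)\qquad\text{for all }y\in\overline{\Phi(\R)}.
\end{equation}
Moreover $I(y)=\min_{z\in\cR}\{I(z)+Q(z,y)\}$ for all $y\in H$, the function $I$ is finite on $\cR$, and $\min_\cR I=0$.
\end{lemma}

\begin{proof}
By lower semicontinuity, $I(z)\le\lim_{t\to-\infty}I(\Phi(t))$. Condition [Q1], applied to $\theta_t\Phi$, gives $Q(z,\Phi(t))\le S_{-\infty,t}(\Phi)$. The right side tends to $0$ as $t\to-\infty$, so \eqref{dom} gives the reverse inequality. This proves the formula for $\cI$. The same bound and the lower semicontinuity of $Q(z,\cdot)$ give \eqref{cost}.

The formula for $I$ follows from \eqref{dom}, \eqref{contr} and \eqref{cost}. Since $\min_HI=0$, it shows that $I$ vanishes somewhere on $\cR$. Finiteness on $\cR$ then follows from \eqref{dom} and [Q2].
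\end{proof}

\begin{proposition}\label{prop:bal}
The restriction of $I$ to $\cR$ is balanced.
\end{proposition}

\begin{proof}
Fix a partition $\cR=\cR_-\cup\cR_+$ as in \eqref{bal}, points $x\in\cR_-$ and $y\in\cR_+$, and a number $r>I(x)+Q(x,y)$. By symmetry, it suffices to find $x'\in\cR_+$ and $y'\in\cR_-$ with $I(x')+Q(x',y')\le r$. Put
\[
 L=\{\cI\le r\},\qquad L_\pm=\{\Psi\in L:\Psi(\R)\subset\cR_\pm\}.
\]
These sets are compact and shift invariant, and $L_+\cap L_-=\emptyset$. Each limit set is connected, so it lies in $\cR_-$ or in $\cR_+$. If $\Psi\in L$ and $\omega(\Psi)\subset\cR_\pm$, then $d(\theta^i\Psi,L_\pm)\to0$ as $i\to\infty$, because all limit points of $\theta^i\Psi$ take values in $\omega(\Psi)$. The same holds for $\alpha(\Psi)$ as $i\to-\infty$.

\textbf{Step 1. Orbits from near $L_-$ to near $L_+$.} By \eqref{contr}, choose $\Phi$ with $\Phi(0)=x$ and $\cI(\Phi)=I(x)$. If $\alpha(\Phi)\subset\cR_+$, take $x'\in\alpha(\Phi)$ and $y'=x$; then \eqref{cost} finishes the proof. So assume that $\alpha(\Phi)\subset\cR_-$.

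Choose controls $v_j$ supported in $[0,T_j]$ with $\frac12\|v_j\|^2\le r-I(x)$ and $\Phi^{x,v_j}(T_j)\to y$. Let $\Phi_j$ equal $\Phi$ on $(-\infty,0]$ and $\Phi^{x,v_j}$ on $[0,\infty)$. By \eqref{pathrate}, $\Xi_j=\theta_{T_j}\Phi_j\in L$. Along a subsequence $\Xi_j\to\Xi\in L$, and $\Xi(t)=\varphi_t(y)$ for $t\ge0$. This curve stays in $\cR$, hence in $\cR_+$. Thus $\omega(\Xi)\subset\cR_+$ and $\alpha(\Xi_j)\subset\cR_-$. In particular, $L_+$ and $L_-$ are nonempty.

Fix $k_0$ with $2/k_0<d(L_-,L_+)$, and put $O_k^\pm=\{\Psi\in L:d(\Psi,L_\pm)<1/k\}$ for $k\ge k_0$. Given $n\ge k_0$, choose $i\ge0$ with $\theta^i\Xi\in O_n^+$, then $j$ with $\theta^i\Xi_j\in O_n^+$, and then $i'>0$ with $\theta^{-i'}\Xi_j\in O_n^-$. Apply the last assertion of Theorem \ref{thm:sub} to each step of this orbit segment. We obtain:
\begin{equation}\label{chain}
 \text{for all $n\ge k_0$ and $\delta>0$, there is a $\delta$-chain in $L$ from $O_n^+$ to $O_n^-$.}
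\end{equation}

\textbf{Step 2. Nested passages.} For each $k\ge k_0$ there are $m_k\ge1$ and $\delta_k>0$ such that every $\delta_k$-chain $\Psi_0,\dots,\Psi_{m_k}$ in $L$ visits $O_k^+\cup O_k^-$ at some index $i\ge1$. Otherwise compactness would give a forward orbit in $L$ that avoids this relatively open set, whereas every orbit approaches $L_+\cup L_-$.

For each $n$, take a chain $(\Psi^n_i)_i$ from \eqref{chain} with $\delta=\min\{1/n,\delta_{k_0},\dots,\delta_n\}$. We construct nested index intervals $[a_k^n,b_k^n]$ successively for $k=n,n-1,\dots,k_0$, starting from the whole chain. At stage $k$, the current piece begins in $O_k^+$ and ends in $O_k^-$. Let $b_k^n$ be its first visit to $O_k^-$, and let $a_k^n$ be its last visit to $O_k^+$ before $b_k^n$. Neither set is visited strictly between these indices, so $b_k^n-a_k^n\le m_k$. Relabel the chain so that $a_{k_0}^n=0$. Then
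\[
 -m_k\le a_k^n\le0<b_k^n\le m_k,\qquad k_0\le k\le n.
\]

\textbf{Step 3. A returning orbit.} By a diagonal argument, we may assume that $\Psi_0^n\to\Psi\in L$ and that, for each $k$, $a_k^n=a_k$ and $b_k^n=b_k$ for all large $n$. The maps $\theta$ and $\theta^{-1}$ are uniformly continuous on $L$, so $\Psi_i^n\to\theta^i\Psi$ for $a_k\le i\le b_k$. Therefore
\[
 d(\theta^{a_k}\Psi,L_+)\le1/k,\qquad d(\theta^{b_k}\Psi,L_-)\le1/k,\qquad k\ge k_0.
\]
The sequence $a_k$ is nonincreasing. If it were eventually constant, the whole orbit of $\Psi$ would lie in $L_+$, contrary to the second inequality. Hence $a_k\to-\infty$, and $\alpha(\Psi)$ contains a point $x'\in\cR_+$. In the same way $b_k\to\infty$, and $\omega(\Psi)$ contains a point $y'\in\cR_-$. By \eqref{cost}, $I(x')+Q(x',y')\le\cI(\Psi)\le r$.
\end{proof}

\begin{proposition}\label{prop:uniq}
There is exactly one balanced function $w$, and $w_F\to w$ uniformly as $F\to\cR$.
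\end{proposition}

\begin{proof}
\textbf{Uniqueness.} Let $w,w'$ be balanced and put $D=w-w'$. Then $|D(x)-D(y)|\le d_Q(x,y)$. By [Q2], $D(\cR)$ is a compact set of Lebesgue measure zero. If $D$ is not constant, choose $c\notin D(\cR)$ between $\min D$ and $\max D$. The sets $\cR_-=\{D<c\}$ and $\cR_+=\{D>c\}$ are nonempty and compact, and they partition $\cR$. Let $b$ and $b'$ be the values of \eqref{bal} for $w$ and $w'$. The left side of \eqref{bal} gives $b<b'+c$, and the right side gives $b>b'+c$. This is impossible. So $D$ is constant, and $D=0$ because $\min w=\min w'$.

\textbf{Existence and approximation.} We use the tree surgery of \cite[Chapter 6]{FW}. Let $x\ne y$ belong to $F$, and add the arrow $x\to y$ to an optimal $x$-tree. The resulting graph has exactly one cycle, which contains this arrow. Deleting any arrow $x'\to y'$ of the cycle leaves an $x'$-tree, so
\[
 W_F(x')+Q(x',y')\le W_F(x)+Q(x,y).
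\]
The choice $x'=y$ shows that $w_F=W_F-\min_FW_F$ on $F$. If $x$ and $y$ lie on different sides of a partition of $F$, some arrow of the cycle crosses in the opposite direction. Hence $w_F$ satisfies \eqref{bal} for all partitions of $F$.

By the triangle inequality, $w_F(y)\le w_F(x)+Q(x,y)$ on $\cR\times\cR$, and $\min w_F=0$. The functions $w_F$ are therefore bounded and equicontinuous. If $F\to\cR$, then $F\cap\cR_\pm\to\cR_\pm$ for every partition into compact sets. Since $Q$ is uniformly continuous, every uniform limit point of $w_F$ is balanced. The Arzel\`a--Ascoli theorem and uniqueness complete the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
By Propositions \ref{prop:bal} and \ref{prop:uniq}, every subsequential rate function in Theorem \ref{thm:sub} satisfies $I|_\cR=w$. By Lemma \ref{lem:rep}, $I$ and $\cI$ are then the stated functions. Thus every sequence $\e_n\to0$ has a subsequence along which the large deviation bounds hold with these rate functions. The bounds therefore hold as $\e\to0$.
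\end{proof}

\section{Estimates for the quasi-potential}\label{sec:Q}

\subsection{One equilibrium}

\begin{proof}[Proof of Theorem \ref{thm:one}]
Here $\cR=\{z\}$, so [Q2] holds and $w=0$. Let $\Phi\in\cK$ have optimal control $v$. Choose $k\ge0$ such that $|\Phi(t)-z|\le\delta/2$ for $t\le-kT$ and $\|v\|_{L^2(-\infty,-kT;U)}\le\delta$. For $n>k$, let $\Psi_n$ solve \eqref{skel} with control $v$ and $\Psi_n(-nT)=z$. Induction with \eqref{nonexp} gives
\[
 |\Psi_n(-jT)-\Phi(-jT)|\le|z-\Phi(-nT)|\le\delta/2,\qquad j=n,n-1,\dots,k.
\]
As $n\to\infty$, this gives $Q(z,\Phi(-kT))\le S_{-\infty,-kT}(\Phi)$. The triangle inequality yields [Q1].
\end{proof}

\subsection{Tracking by finitely many modes}

For the rest of this section, $\gamma>0$, $p_1=2$ and $V_1\subset H$ is compact.

\begin{lemma}\label{lem:track}
There are $C_*\ge1$ and $\delta_*\in(0,1)$, depending only on the spaces and the constants in {\rm[H1--H3]}, with the following property. Let $\Lambda\ge C_*+1$, and suppose that {\rm[E$_n$]} holds for some $n$ such that
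\begin{equation}\label{gap}
 \Lambda|\xi-P_n\xi|^2\le\gamma\|\xi\|_{V_1}^2,\qquad\xi\in V_1.
\end{equation}
Let $\Phi$ solve $\Phi'=A(\Phi)+B(\Phi)v+f$ on $[0,T]$, with $f\in L^2(0,T;H)$, and let $x\in H$. Assume that
\[
 \sup_t|\Phi(t)|\le R_0+1,\qquad\|v\|\le1,\qquad\eta^2:=|x-\Phi(0)|^2+\|f\|^2\le\delta_*^2.
\]
Then there is a control $u$ such that
\begin{equation}\label{track}
 |\Phi^{x,u}(T)-\Phi(T)|^2\le C_*\big(e^{-(\Lambda-C_*)T}|x-\Phi(0)|^2+\|f\|^2\big),\qquad\|u-v\|\le C'\eta .
\end{equation}
The constant $C'$ may depend on $\Lambda$ and $G$, but not on $T,\Phi,v,f,x$.
\end{lemma}

\begin{proof}
Let $\vartheta:[0,\infty)\to[0,1]$ be continuous, equal to $1$ on $[0,1]$ and to $0$ on $[2,\infty)$. Consider the map
\[
 u\mapsto v-\tfrac\Lambda2\,\vartheta(|\Phi^{x,u}-\Phi|)\,G(\Phi^{x,u})(\Phi^{x,u}-\Phi).
\]
It sends $L^2(0,T;U)$ into a ball, and it is weakly continuous on that ball by Lemma \ref{lem:cont}. By the Schauder--Tychonoff theorem it has a fixed point $u$. Put $\Psi=\Phi^{x,u}$ and $\xi=\Psi-\Phi$. Let $\tau$ be the first time at which $|\xi|=1$, or $T$ if there is none. On $[0,\tau]$,
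\begin{equation}\label{closed}
 \ddt|\xi|^2=2\<A(\Psi)-A(\Phi)+(B(\Psi)-B(\Phi))v,\xi\>-\Lambda|P_n\xi|^2-2\<f,\xi\>.
\end{equation}
Below, $C$ and $C_3$ do not depend on $\Lambda,n,G,T$.

We first bound $N(\Psi)$. Inequality \eqref{en1}, with the extra term $2\<f,\Phi\>$, gives $\int_s^tN(\Phi)\d r\le C(1+t-s)$. On $[0,\tau]$ we have $|\Psi|\le R_0+2$, so $\rho\le C(1+N)$ along both paths. In \eqref{closed}, apply [H2] to $\<A(\Psi),\Psi\>$ and $\<A(\Phi),\Phi\>$. For the other terms, [H3] and Young's inequality give
\[
 2|\<A(\Psi),\Phi\>|+2|\<A(\Phi),\Psi\>|+2(\|B(\Psi)\|_2+\|B(\Phi)\|_2)|v|\le\frac{c_0}2N(\Psi)+C(1+N(\Phi)+|v|^2).
\]
Dropping the term with $\Lambda$, we find
\[
 \ddt|\xi|^2+\frac{c_0}2N(\Psi)\le C(1+N(\Phi)+|v|^2+|f|^2).
\]
Hence $\int_s^tN(\Psi)\d r\le C(1+t-s)$ for $s\le t\le\tau$. So $g=\rho(\Psi)+\rho(\Phi)+\e_0^{-1}|v|^2+1$ satisfies $\int_s^tg\d r\le C_3(1+t-s)$ there.

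Now apply \eqref{diff} and \eqref{gap} to \eqref{closed}. This gives $\ddt|\xi|^2\le(g-\Lambda)|\xi|^2+|f|^2$. With $C_*=e^{C_3}$, Gronwall's lemma yields
\[
 |\xi(t)|^2\le C_*e^{-(\Lambda-C_*)t}|\xi(0)|^2+C_*\int_0^te^{-(\Lambda-C_*)(t-s)}|f(s)|^2\d s,\qquad t\le\tau.
\]
Take $\delta_*^2=1/(2C_*)$. Then $|\xi|^2\le1/2$ on $[0,\tau]$, so $\tau=T$. Integration gives $\|\xi\|^2\le C_*\eta^2$. Since $G$ is bounded on bounded sets, \eqref{track} follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:ell}(i)]
Let $\mathcal D$ be the closed convex hull of $\cA$. It is compact and lies in the ball of radius $R_0$. By Lemma \ref{lem:cont}, choose $t_*>0$ with $|\varphi_{t_*}(q)-q|\le\delta_*/3$ for all $q\in\mathcal D$. Choose $\Lambda\ge C_*+1$ with $C_*e^{-(\Lambda-C_*)t_*}\le1/9$. Since $V_1\subset H$ is compact, there is $n_*$ such that \eqref{gap} holds for all $n\ge n_*$.

Let $\Phi\in\cK$ have optimal control $v$. On all intervals sufficiently far in the past or in the future we have $|\Phi|\le R_0+1$ and $\|v\|\le1$. Lemma \ref{lem:track} applies there with $f=0$.

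\textbf{Step 1. Condition [Q1].} Let $z\in\alpha(\Phi)$, and let $s_j\to-\infty$ with $\Phi(s_j)\to z$. For a fixed, sufficiently negative $t$, apply the lemma on $[s_j,t]$ with $x=z$. Letting $j\to\infty$ gives $Q(z,\Phi(t))\le S_{-\infty,t}(\Phi)$. The triangle inequality gives [Q1].

\textbf{Step 2. A local bound.} Let $y,y'$ belong to the same limit set of $\Phi$, and let $x\in H$ with $|x-y|<\delta_*$. Choose intervals $[s_j,t_j]$ escaping to $-\infty$ or $+\infty$, such that $t_j-s_j\to\infty$, $\Phi(s_j)\to y$ and $\Phi(t_j)\to y'$. The norm of $v$ on these intervals tends to $0$. By \eqref{track}, $Q(x,y')\le C|x-y|^2$. The choice $x=y$ shows that $Q$ vanishes between any two points of one limit set. The choice $y'=y$ and the lower semicontinuity of $Q(x,\cdot)$ give
\begin{equation}\label{quad}
 Q(x,y)\le C|x-y|^2,\qquad x\in H,\ y\in\cR,\ |x-y|<\delta_*.
\end{equation}

\textbf{Step 3. Finiteness.} For $q\in\mathcal D$, apply the lemma to $\varphi_t(q)$ on $[0,t_*]$. This path is bounded by $R_0$, by \eqref{en2}. It follows that every point within $\delta_*$ of $q$ can be steered, at finite cost, to within $2\delta_*/3$ of $q$. Given $x,y\in\cR$, repeat this along points of the segment $[x,y]$ spaced at most $\delta_*/3$ apart. We arrive within $2\delta_*/3$ of $y$, and \eqref{quad} gives $Q(x,y)<\infty$. By \eqref{quad} and the triangle inequality, $Q$ is continuous on $\cR\times\cR$. It is therefore bounded, and the quadratic bound extends to all of $\cR\times\cR$.
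\end{proof}

\subsection{The size of the recurrent set}

We keep the assumptions of Theorem \ref{thm:ell}(i) and add [F]. Countable unions of $Q$-null sets are $Q$-null.

\begin{lemma}\label{lem:curve}
Let $\zeta:[0,1]\to\mathsf X$ be a $C^1$ curve joining $x,y\in\cE$, with $|\zeta|\le R_0+1$. Then
\[
 d_Q(x,y)\le C\ell,\qquad\ell:=\int_0^1|A(\zeta)|\,|\zeta'|\d s,
\]
where $C$ does not depend on the curve.
\end{lemma}

\begin{proof}
As $Q$ is bounded on $\cR\times\cR$, we may assume that $4C_*\ell<\delta_*^2$. For $a>0$, put $\Phi(t)=\zeta(s(t))$, where $s(0)=0$ and $s'=(|A(\zeta(s))|+a)/(|\zeta'(s)|+a)$. Then $f=\Phi'-A(\Phi)$ satisfies
\[
 \|f\|^2\le2\int_0^1\Big(|\zeta'|^2s'+\frac{|A(\zeta)|^2}{s'}\Big)\d s\le4\int_0^1(|A(\zeta)|+a)(|\zeta'|+a)\d s.
\]
The right side tends to $4\ell$ as $a\to0$. For small $a$, Lemma \ref{lem:track} with $v=0$ steers $x$, at cost at most $C\|f\|^2$, to a point $x'$ with $|x'-y|^2\le C_*\|f\|^2<\delta_*^2$. By \eqref{quad}, $Q(x,y)\le C\|f\|^2$. Let $a\to0$, and repeat for the reversed curve.
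\end{proof}

\begin{lemma}\label{lem:sard}
The set $\cE$ is $Q$-null.
\end{lemma}

\begin{proof}
Let $z\in\cE$, and let $\Pi$ be a bounded projection of $\mathsf Y$ onto the range of $DA(z)$. By the implicit function theorem, the zeros of $\Pi A$ near $z$ form a smooth finite-dimensional submanifold of $\mathsf X$. It contains all equilibria near $z$ in $\mathsf X$. Since $\mathsf X$ is separable and $|z|\le R_0$, it suffices to prove the following claim.

\emph{If $O\subset\R^k$ is open, $\psi:O\to\mathsf X$ is smooth, $|\psi|\le R_0+1$ and $b=A\circ\psi$, then $\psi(\{b=0\})$ is $Q$-null.}

We use induction on $k$, as in the proof of Sard's theorem in \cite{Mil}. The case $k=0$ is trivial. The map $b:O\to H$ is smooth. Let $Z_j$ be the set where all its derivatives of order less than $j$ vanish, so that $Z_1=\{b=0\}$.

Let $a,a'\in Z_k$ lie in a fixed closed cube in $O$. By Taylor's formula, $|b|\le C|a-a'|^k$ on the segment joining them. Lemma \ref{lem:curve} gives $d_Q(\psi(a),\psi(a'))\le C|a-a'|^{k+1}$. Divide the cube into $l^k$ equal cubes. The images of their intersections with $Z_k$ have total $d_Q$-diameter at most $C/l$. Hence $\psi(Z_k)$ is $Q$-null.

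Now let $a\in Z_j\setminus Z_{j+1}$ with $1\le j<k$. There are $e\in H$ and a partial derivative $\partial$ of order $j-1$ such that $\<\partial b,e\>$ has nonzero gradient at $a$. This function vanishes on $Z_j$. So, near $a$, the set $Z_j$ lies in a smooth hypersurface. Compose $\psi$ with a parametrization of that hypersurface and apply the induction hypothesis. Countably many such neighbourhoods cover $Z_j\setminus Z_{j+1}$, and the claim follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:ell}(ii)]
Write $\mathscr H^s$ for Hausdorff measure in $H$. Let $Z$ be the union of $\cE$ and the given limit sets. It is $Q$-null, by Lemma \ref{lem:sard} and Step 2 above. By assumption, $E=\cR\setminus Z$ satisfies $\mathscr H^3(E)=0$.

Put $E_{k,c}=\{x\in E:\<x,e_k\>=c\}$. For each $k$ and almost every $c$, we have $\mathscr H^2(E_{k,c})=0$. To see this, cover $E$ by balls of radii $r_i$ with $\sum r_i^3<2^{-j}$. Let $f_j(c)$ be the sum of $r_i^2$ over the balls that meet $\{\<\cdot,e_k\>=c\}$. Then $\int f_j\d c\le2^{1-j}$, so $f_j\to0$ almost everywhere.

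For each $k$ choose a countable dense set of such values $c$. Let $Z'$ be the union of $Z$ and the corresponding sets $E_{k,c}$. Since $d_Q(x,y)\le C|x-y|^2$, the set $Z'$ is $Q$-null.

We have $d_Q(x,\varphi_t(x))=0$ whenever $x$ lies in a limit set, and hence, by continuity, for all $x\in\cR$. If $x\in\cR\setminus\cE$, some function $t\mapsto\<\varphi_t(x),e_k\>$ is not constant. It then takes one of the chosen values, so $\varphi_t(x)\in Z'$ for some $t$. Thus every point of $\cR$ is at $d_Q$-distance zero from a point of $Z'$. Adding such points to the sets of a cover does not change their $d_Q$-diameters. So $\cR$ is $Q$-null.
\end{proof}

\section{Application to examples}\label{sec:ex}

Condition [E$_n$] holds, for instance, if $B(u)=g(u)B_0$, where $g$ is a continuous scalar function on $H$ bounded away from zero and the range of $B_0$ contains $e_1,\dots,e_n$. It is preserved when an independent noise is added.

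\subsection{The setting of Liu, Tang and Zhang}\label{sec:LTZ}

In \cite{LTZ}, $m=1$, $p_1=2$, $\lambda_1|u|^2\le\|u\|_V^2$, the map $B$ is Lipschitz on $V$, and [H3] holds. Solvability is taken from the literature. The remaining assumptions, for small $\e\ge0$, include the following, where $\xi=u-u'$:
\begin{gather*}
 2\<A^\e(u)-A^\e(u'),\xi\>\le-2\gamma_0\|\xi\|_V^2+\rho_0(u)|\xi|^2,\qquad\rho_0(u)=C_{\rho_1}(1+|u|^\beta)\|u\|_V^2+C_{\rho_2},\\
 \max\{1,|u|^\beta\}\big(2\<A^\e(u),u\>+\gamma_0\|u\|_V^2\big)\le C_{A,\rho},\\
 |B(u)^*u|^2\le C_B|u|^2,\qquad|(B(u)-B(u'))^*\xi|^2\le C_B|\xi|^4,\\
 C_{\rho_2}\le\lambda_1\gamma_0,\qquad(4+\beta)C_{\rho_1}C_{A,\rho}\le\lambda_1\gamma_0^2.
\end{gather*}
The first two lines give [H1], with $\gamma=\gamma_0$ and $\e_0$ small, and [H2]. We check the other hypotheses of Theorem \ref{thm:one} without assuming that $V\subset H$ is compact.

Let $\Phi=\Phi^{x,v}$ with $|x|\le R$ and $\frac12\|v\|^2\le M$. By \eqref{en2}, $\Phi$ is bounded. Differentiating $|\Phi|^{2+k}$ for $k\in\{0,\beta\}$ gives
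\[
 \gamma_0\int_0^T|\Phi|^k\|\Phi\|_V^2\d t\le C_{A,\rho}T+C(1+\sqrt T),\qquad C=C(R,M).
\]
Hence $\int_0^T\rho_0(\Phi)\d t\le\frac32\lambda_1\gamma_0T+C(1+\sqrt T)$. The difference $\xi=\Phi-\Phi^{y,v}$ satisfies $\ddt|\xi|^2\le(-2\lambda_1\gamma_0+\rho_0(\Phi)+2\sqrt{C_B}|v|)|\xi|^2$, so
\[
 |\Phi^{x,v}(T)-\Phi^{y,v}(T)|^2\le e^{-\lambda_1\gamma_0T/2+C(1+\sqrt T)}|x-y|^2.
\]
Apply this on $[T_n-T,T_n]$ to a sequence as in [H5]. For large $T$, all but finitely many of its terms are arbitrarily close to the compact set $\{\Phi^{0,v}(T):\frac12\|v\|^2\le M\}$. The sequence is thus totally bounded, and [H5] holds. The same estimate shows that $\cA$ is a point and that \eqref{nonexp} holds. So Theorem \ref{thm:one} contains both stationary LDPs of \cite{LTZ}.

\subsection{Stochastic reaction--diffusion systems}

Let $D\subset\R^d$ be a smooth bounded domain, $d\ge1$. For $u:D\to\R^l$ and $\chi>0$, consider
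\begin{equation}\label{RD}
 {\rm d}u=(\chi\Delta u-\nabla F(u))\d t+\sqrt\e\,B(u)\d W,\qquad u|_{\partial D}=0.
\end{equation}
Assume that $F\in C^\infty(\R^l)$ and that, for some $p>2$ and $c>0$,
\[
 \nabla^2F(s)\ge(c|s|^{p-2}-C)\,{\rm Id},\qquad|\nabla F(s)|\le C(1+|s|^{p-1}).
\]
Take $H=L^2$, $V_1=H_0^1$, $V_2=L^p$, $p_1=2$ and $p_2=p$.

\begin{theorem}\label{thm:RD}
Let $B:H\to L_2(U;H)$ be Lipschitz and satisfy {\rm[E$_n$]} for some $n\ge n_*$. Then $\cR=\cE$, and the conclusions of Theorem \ref{thm:main} hold for \eqref{RD}.
\end{theorem}

\begin{proof}
The bound on $\nabla^2F$ gives $(\nabla F(s)-\nabla F(s'))\cdot(s-s')\ge c'|s-s'|^p-C|s-s'|^2$. Hence [H1--H3] hold with $\gamma>0$, and [H5] holds by compactness. Up to a linear term, the drift is a sum of two monotone operators, and $B$ is Lipschitz on $H$. So [H4] is classical: see \cite{Par,Zha} for \eqref{RD}, while \eqref{skel} is solved by Picard iteration in the term $B(\Phi)v$.

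Choose $K$ such that $\nabla F(s)\cdot s>0$ for $|s|>K$. Test the equation $A(z)=0$ with $(1-K/|z|)^+z$. The map $s\mapsto(1-K/|s|)^+s$ is Lipschitz and monotone, so we obtain $\|z\|_{L^\infty}\le K$. By elliptic regularity, $\cE\subset\mathsf X=W^{2,q}\cap W_0^{1,q}$, where $\max\{d,2\}<q<\infty$. Since $\mathsf X\subset C(\overline D)$, the map $A:\mathsf X\to\mathsf Y=L^q$ is smooth. Its derivative $\chi\Delta-\nabla^2F(z)$ is a compact perturbation of an isomorphism. Thus [F] holds.

Let $\Phi\in\cK$ have optimal control $v$. Then $f=B(\Phi)v\in L^2(\R;H)$. The energy $E(u)=\int_D(\frac\chi2|\nabla u|^2+F(u))\d x$ is bounded below and becomes convex after adding $C|u|^2$. By (T5),
\[
 \ddt E(\Phi)=-|\Phi'|^2+\<f,\Phi'\>\le-\tfrac12|\Phi'|^2+\tfrac12|f|^2.
\]
We have $E\le C(1+N)$, so \eqref{en1} shows that $E(\Phi(t_j))$ is bounded along some sequence $t_j\to-\infty$. It follows that $\Phi'\in L^2(\R;H)$. All limit points of $\theta_t\Phi$ as $t\to\pm\infty$ are therefore constant paths of zero action. So every limit set lies in the closed set $\cE$, and $\cR=\cE$. Apply Theorem \ref{thm:ell}(ii).
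\end{proof}

The choice $F(s)=(1-|s|^2)^2/4$ gives the Allen--Cahn equation for $l=1$ and the Ginzburg--Landau system for $l\ge2$, in every dimension and for every $\chi>0$. For $l\ge2$ and small $\chi$, rotations of a nonzero minimizer of $E$ form a continuum of equilibria.

\subsection{2D stochastic Navier--Stokes equations}

Let $H$ and $V$ be the usual spaces of divergence-free fields on a smooth bounded planar domain with no-slip boundary conditions, or of mean-zero such fields on the torus. Let $\Pi$ be the Leray projection, $\chi>0$ and $f\in H$. Put
\[
 A(u)=\chi\Pi\Delta u-\Pi(u\cdot\nabla u)+f,\qquad B(u)=\big(B_1(u),\ (\Pi(\sigma_k\cdot\nabla u))_{k\ge1}\big).
\]
Here $U=U_1\times\ell^2$, the map $B_1:H\to L_2(U_1;H)$ is Lipschitz and possibly unbounded, and $\sum_k\|\sigma_k\|_{L^\infty}^2<\infty$. We take $A^\e=A$.

\begin{theorem}
Theorem \ref{thm:sub} applies for all $f$ and $B$ as above. The conclusions of Theorem \ref{thm:main} hold in each of the following cases.
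\begin{itemize}
\item[\rm(a)] $f=0$, with no nondegeneracy assumption on $B$.
\item[\rm(b)] Condition {\rm[E$_n$]} holds for some $n\ge n_*$, and $\cR\setminus\cE$ is covered by countably many limit sets and a set of zero three-dimensional Hausdorff measure.
\end{itemize}
\end{theorem}

\begin{proof}
Ladyzhenskaya's inequality gives $\|\Pi(u\cdot\nabla u)\|_{V^*}\le C|u|\|u\|_V$. For small $\e_0$ and $\xi=u-u'$, it also gives
\[
 2\<A(u)-A(u'),\xi\>+\e_0\|B(u)-B(u')\|_2^2\le-\chi\|\xi\|_V^2+C\|u'\|_V^2|\xi|^2.
\]
Together with $\<u\cdot\nabla u,u\>=0$, this yields [H1--H3] with $\gamma=\chi$. For [H4] see \cite{TV}, and [H5] holds by compactness.

In case (a), $\cA=\{0\}$. Let $\lambda_1$ be the first Stokes eigenvalue. The difference $\xi=\Phi^{x,v}-\Phi^{y,v}$ satisfies
\[
 \ddt|\xi|^2\le\big(-\chi\lambda_1+C\|\Phi^{y,v}\|_V^2+C|v|^2\big)|\xi|^2.
\]
By Lemma \ref{lem:cont}, $\int_0^1\|\Phi^{y,v}\|_V^2\d t\to0$ as $(y,v)\to0$. So \eqref{nonexp} holds with $T=1$.

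In case (b), take $\mathsf X=V\cap H^2$ and $\mathsf Y=H$. Steady states belong to $\mathsf X$ by the regularity theory of the Stokes problem, and $A:\mathsf X\to H$ is a continuous polynomial. For $z\in\mathsf X$, the map $\xi\mapsto\Pi(z\cdot\nabla\xi+\xi\cdot\nabla z)$ is bounded from $V$ to $H$, hence compact from $\mathsf X$ to $H$. Thus [F] holds, and Theorem \ref{thm:ell}(ii) applies.
\end{proof}

\subsection{Stochastic $p$-Laplace equations}

Let $D\subset\R^d$ be a bounded domain and $p>\max\{1,2d/(d+2)\}$. Take $H=L^2(D)$, $V=W_0^{1,p}(D)$, $\gamma=0$ and $A^\e(u)={\rm div}(|\nabla u|^{p-2}\nabla u)$.

\begin{theorem}
Let $B(u)=B_0\Gamma(u)$, where $B_0\in L_2(U;H)$ is arbitrary and $\Gamma:H\to L(U)$ is Lipschitz and bounded, with uniformly bounded inverses. Then the conclusions of Theorem \ref{thm:main} hold, with $\cI=S$ on $\cK$ and $I=Q(0,\cdot)$.
\end{theorem}

\begin{proof}
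The operator $A$ is monotone and coercive, and $V\subset H$ is compact. So [H1--H5] hold; see \cite{LR,PSZZ} for solvability. Without control, $\ddt|\Phi|^2\le-c|\Phi|^p$. Hence $\cA=\{0\}$ and [Q2] holds.

Let $\Phi\in\cK$ have optimal control $v$. Let $\Psi_T$ solve $\Psi'=A(\Psi)+B(\Phi)v$ on $[-T,0]$, with $\Psi_T(-T)=0$. By monotonicity, $\sup_t|\Psi_T-\Phi|\le|\Phi(-T)|\to0$. The path $\Psi_T$ solves \eqref{skel} with the control $\Gamma(\Psi_T)^{-1}\Gamma(\Phi)v$, whose norm is at most $(1+C|\Phi(-T)|)\|v\|_{L^2(-\infty,0;U)}$. Letting $T\to\infty$ proves [Q1].
\end{proof}

\subsection{Finite-dimensional diffusions and two counterexamples}

Let $H=V=U=\R^2$. Let $A^\e=A$ be smooth and Lipschitz with $\<A(x),x\>\le C-c|x|^2$, and let $B$ be Lipschitz and everywhere invertible. Then Theorem \ref{thm:ell}(ii) applies with $P_n={\rm Id}$, since $\mathscr H^3(\R^2)=0$. So the invariant measures of every such diffusion satisfy the LDP, whatever the phase portrait of $A$.

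\begin{example}[{[Q1] cannot be dropped}]
On $H=\R$, take $A^\e(x)=\e x-x^3$ and $B(x)=x$. Then [H1--H5] hold with $p_1=4$, and $\cA=\{0\}$, so [Q2] holds. The measure $\delta_0$ is invariant. So is the probability measure with density $\pi\propto e^{-x^2/\e}$, because $\frac\e2(x^2\pi)'=(\e x-x^3)\pi$. These two families have different rate functions. A family that alternates between them as $\e\to0$ satisfies no LDP.
\end{example}

\begin{example}[$Q$-nullity cannot be dropped]
Let $H=V=U=\R^3$ and $B={\rm Id}$. By (T6), there are $E\in C^2(\R^3)$, an arc $\Sigma$ of critical points of $E$, and $a,a'\in\Sigma$ with $E(a)\ne E(a')$. We may assume that $E(x)=|x|^2$ for large $|x|$. Put
\[
 A=-\nabla E,\qquad b_k(x)=\min\{1,(k\dist(x,\Sigma)-1)^+\}\,A(x).
\]
Since $|A|\le C\dist(\cdot,\Sigma)$, the fields $b_k$ are uniformly Lipschitz and $\sup|b_k-A|\le C/k$.

Let $\nu_k^\e$ be the invariant measure for the drift $b_k$, and let $I_k$ be a rate function given for it by Theorem \ref{thm:sub}. Moving along segments at unit speed and using \eqref{dom}, we see that $I_k$ is finite and $C_4$-Lipschitz on the unit neighbourhood of $\Sigma$, with $C_4$ independent of $k$. The field $b_k$ vanishes on a connected open neighbourhood of $\Sigma$, where slow motion has arbitrarily small cost. So $I_k(a)=I_k(a')$.

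Let $O,O'$ be the open balls of radius $r<1$ about $a,a'$. Choose $r$ so small that $2|\inf_OE-\inf_{O'}E|>3C_4r$. By the preceding paragraph, there is a strictly decreasing sequence $\e_k\to0$ with
\[
 |\e_k\log\nu_k^{\e_k}(O)-\e_k\log\nu_k^{\e_k}(O')|\le3C_4r.
\]
Put $A^{\e_k}=b_k$, and $A^\e=A$ for all other $\e$. Then [H1--H5] hold. By Theorem \ref{thm:ell}(i), [Q1] holds and $Q$ is finite and continuous on $\cR\times\cR$. For $\e\notin\{\e_k\}$, the invariant measure has density proportional to $e^{-2E/\e}$. An LDP for the whole family would therefore have the continuous rate function $2(E-\min E)$. This contradicts the last display.

This example uses the dependence of the drift on $\e$. We do not know whether the LDP can fail for a fixed drift and nondegenerate noise.
\end{example}

\appendix
\section{Analysis tools}\label{sec:tools}

We use Varadhan's lemma, the contraction principle and the Dawson--G\"artner theorem as stated in \cite[Chapter 4]{DZ}, together with the following results.

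\begin{itemize}
\item[(T1)] \emph{It\^o's formula} \cite{GS}. Put $V_{m+1}=H$. Suppose that $X_t=X_0+\sum_{i\le m+1}\int_0^tf_i\d s+\mathcal M_t$ in $V^*$ and $X_t\in V$ for almost every $t$. Here $X_0\in H$, the $f_i$ are progressively measurable and $V_i^*$-valued, and $\mathcal M$ is a continuous $H$-valued local martingale starting at $0$. If $(1+\|X\|_{V_i})(1+\|f_i\|_{V_i^*})$ is almost surely locally integrable for each $i$, then
\[
 |X_t|^2=|X_0|^2+2\sum_i\int_0^t\<f_i,X\>\d s+2\int_0^t\<X,{\rm d}\mathcal M\>+[\mathcal M]_t .
\]
\item[(T2)] \emph{Variational representation} \cite{BD,BDM}. For a bounded measurable functional $F$ of $W|_{[0,T]}$,
\[
 -\log\E e^{-F(W)}=\inf_v\E\Big[\frac12\|v\|^2+F\Big(W+\int_0^\cdot v\d s\Big)\Big].
\]
The infimum is over predictable $v$ with $\|v\|<\infty$ almost surely.
\item[(T3)] \emph{Large deviation compactness} \cite[Chapter 3]{FK}. Let $\mu_n$ be probability measures on a complete separable metric space, and let $\e_n\to0$. Suppose that for all $M,\delta>0$ there is a compact set $K$ with $\limsup\e_n\log\mu_n(\dist(\cdot,K)\ge\delta)\le-M$. Then $(\mu_n)$ is exponentially tight, and a subsequence satisfies an LDP with a good rate function.
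\item[(T4)] \emph{Laplace principle} \cite[Section 1.2]{DE}. Let $I$ be a good rate function on a Polish space. If $-\e_n\log\int e^{-h/\e_n}\d\mu_n\to\inf(I+h)$ for all bounded Lipschitz $h$, then $\mu_n$ satisfies the LDP with rate function $I$.
\item[(T5)] \emph{Gradient flows} \cite[Theorem 3.6]{Bre}. Let $E$ be proper, convex and lower semicontinuous on $H$, and let $f\in L^2(0,T;H)$. Every weak solution of $u'+\partial E(u)\ni f$ belongs to $W^{1,2}(\delta,T;H)$ for each $\delta>0$. The function $E(u)$ is absolutely continuous on $[\delta,T]$, and $|u'|^2+\ddt E(u)=\<f,u'\>$ almost everywhere.
\item[(T6)] \emph{Whitney's example} \cite{Whi}. For $k\ge2$, there is a function of class $C^{k-1}$ on $\R^k$ that is not constant on an arc of its critical points.
\end{itemize}

\end{document}
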